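\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inner}[1]{\left< #1 \right>}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\begin{document}

\title[Rational Toeplitz operators]
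{Rational Toeplitz Operators:\\Unitary Equivalence, Complex Symmetry,\\and Reducing Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Toeplitz operator $T_\phi:H^2\to H^2$ is \emph{rational} if $\phi$ is a rational function with no poles on the unit circle. We prove that two non-normal rational Toeplitz operators are unitarily equivalent exactly when their symbols arise from one rational function by composition with finite Blaschke products of equal degree. We deduce that a rational Toeplitz operator is complex symmetric if and only if it is normal or its symbol is a rational function of the real part of a finite Blaschke product. This settles a problem of Guo and Zhu for all rational symbols, and in particular for all trigonometric polynomials. We also find the reducing subspaces of non-normal rational Toeplitz operators, and we show that neither classification extends to arbitrary bounded symbols.
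\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the symbol $\phi$ can be recovered from a Toeplitz operator $T_\phi:H^2\to H^2$ that is known only up to unitary equivalence. Cowen \cite{Cowen} showed that $T_{F\circ u_1}$ and $T_{F\circ u_2}$ are unitarily equivalent whenever $u_1$ and $u_2$ are inner functions of the same degree. He also proved a converse for a large class of \emph{analytic} symbols, using the commutant theorems that go back to Thomson \cite{Thomson}. For real symbols the converse is false, since only the spectral multiplicity matters \cite{Rosenblum}. Definitions and background are collected in Section \ref{SectionPrelim}.

Our main result (Theorem \ref{Main}) establishes the converse for all non-normal Toeplitz operators with rational symbols, analytic or not. It applies more generally to symbols $F\circ u$ with $F$ rational and $u$ inner, and it determines the reducing subspaces of these operators. We state it and draw some consequences in Section \ref{SectionMain}. The proof occupies Section \ref{SectionProof}.

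The plan of the proof comes from work of Cima, Garcia, Ross, and Wogen \cite{CGRW} on spaces of truncated Toeplitz operators. They used rank-one operators to show that a spatial isomorphism must carry kernel functions to multiples of kernel functions (or of their conjugates), and they then identified the induced map of the disk as an automorphism. In our setting the kernel functions are singled out in another way: they are joint eigenvectors of $T_\phi$ and $T_\phi^*$ modulo a fixed finite-dimensional space. The main new step is to show that an intertwining operator respects this structure.

In Section \ref{SectionCS} we take up the problem, posed by Guo and Zhu \cite{GZ}, of characterizing the complex symmetric Toeplitz operators on $H^2$. To our knowledge it has remained open even for trigonometric polynomials, where only special families have been treated \cite{BCZ,CLZ}. We solve it for every rational symbol (Theorem \ref{CS}), and we find all of the conjugations involved.

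We do not solve either problem for arbitrary bounded symbols. Section \ref{SectionBeyond} shows that the answers must take a different form there.

\section{Preliminaries}\label{SectionPrelim}

Throughout, $\D$ is the open unit disk, $\E=\{y\in\C:|y|>1\}$, and $\Chat$ is the Riemann sphere. For $\phi\in L^\infty=L^\infty(\dD)$ the Toeplitz operator is $T_\phi g=P(\phi g)$, where $P$ projects $L^2$ onto the Hardy space $H^2$. The symbol $\cong$ denotes unitary equivalence. Inner functions and finite Blaschke products are always nonconstant. For $u$ inner we write $\K_u=H^2\ominus uH^2$ and $\deg u=\dim\K_u\in\{1,2,\ldots,\infty\}$.

\subsection*{Rational symbols}
A \emph{rational symbol} is a rational function with no poles on $\dD$. Put $z^*=1/\overline z$ and $g^*(z)=\overline{g(z^*)}$, so that $\phi^*=\overline\phi$ on $\dD$. By the \emph{real and imaginary parts} of a rational symbol $\phi$ we mean the rational symbols
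\[
a=\frac{\phi+\phi^*}{2},\qquad b=\frac{\phi-\phi^*}{2i}.
\]
They satisfy $a^*=a$ and $b^*=b$. We need two classical facts, from \cite{BH} and \cite{HW} respectively.

\begin{Proposition}\label{Classical}
Let $\phi=a+ib$, where $a,b\in L^\infty$ are real.
\begin{enumerate}
\item[(i)] $T_\phi$ is normal if and only if $1,a,b$ are linearly dependent.
\item[(ii)] If $a$ is not constant, then $T_a$ has no eigenvalues.
\end{enumerate}
\end{Proposition}

\begin{Definition}
A nonconstant rational symbol $F$ is \emph{primitive} if it cannot be written as $G\circ B$ with $G$ rational and $B$ a finite Blaschke product of degree at least $2$.
\end{Definition}

Every nonconstant rational symbol has the form $F\circ B$ with $F$ primitive: choose the finite Blaschke product $B$ of the largest possible degree.

\subsection*{Composition with inner functions}
If $u$ is inner, then $L^2=\bigoplus_{n\in\mathbb{Z}}u^n\K_u$ and $H^2=\bigoplus_{n\geq0}u^n\K_u$. Thus $z^n\otimes h\mapsto u^nh$ defines a unitary operator from $L^2\otimes\K_u$ onto $L^2$. It maps $H^2\otimes \K_u$ onto $H^2$ and carries $M_z\otimes I$ to the multiplication operator $M_u$. Its restriction $V_u:H^2\otimes\K_u\to H^2$ gives the following result of \cite{Cowen}.

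\begin{Theorem}[Cowen]\label{Inflation}
If $F\in L^\infty$ and $u$ is inner, then
\[
V_u(T_F\otimes I)V_u^*=T_{F\circ u}.
\]
In particular, $T_{F\circ\gamma}\cong T_F$ for every $\gamma\in\Aut(\D)$.
\end{Theorem}

\subsection*{Kernel functions}
It is convenient to index the reproducing kernels of $H^2$ by points outside the disk. For $y\in\E$ let
\[
e_y(\zeta)=\frac1{y-\zeta}.
\]
These functions are linearly independent, and all but finitely many of them still span a dense subspace of $H^2$. For $g\in H^2$ we have
\begin{equation}\label{eq-Reproduce}
g(z)=\frac1z\inner{g,e_{z^*}}\quad(0<|z|<1),\qquad \inner{e_y,g}=\frac{g^*(y)}{y}\quad(y\in\E).
\end{equation}
The next lemma says that $e_y$ is an eigenvector of each rational Toeplitz operator, up to an error in a fixed finite-dimensional space.

\begin{Lemma}\label{L-Eigen}
Let $f$ be a rational symbol. There are finitely many rational functions $x_i\in H^2$, and linearly independent rational functions $v_i$, such that
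\begin{equation}\label{eq-Eigen}
T_fe_y=f(y)e_y-\sum_iv_i(y)x_i
\end{equation}
whenever $y\in\E$ is not a pole of $f$. The $v_i$ have no poles in $\overline\D$. At each point of $\E\cup\{\infty\}$ the pole order of $yv_i(y)$ is at most that of $f$.
\end{Lemma}

\begin{proof}
Write $f=f_++f_-$, where $f_+$ has no poles in $\overline\D$, all poles of $f_-$ lie in $\D$, and $f_-(\infty)=0$. The function $(f_--f_-(y))e_y$ has all of its poles in $\D$ and vanishes at $\infty$, so it is orthogonal to $H^2$. Hence
\[
T_fe_y=f_+e_y+f_-(y)e_y=f(y)e_y-m(\cdot,y),\qquad m(\zeta,y)=\frac{f_+(\zeta)-f_+(y)}{\zeta-y}.
\]
If $q$ is the denominator of $f_+$, then $q(\zeta)q(y)m(\zeta,y)$ is a polynomial. So $m(\zeta,y)=\sum_ix_i(\zeta)v_i(y)$ for finitely many rational functions $x_i,v_i$. In a shortest representation of this kind both families are linearly independent. Then each $x_i$ is a linear combination of the functions $m(\cdot,y)$ with $y\in\D$, and each $v_i$ is a linear combination of the functions $m(\zeta,\cdot)$ with $\zeta\in\D$. These functions have the stated properties.
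\end{proof}

We call $(x_i,v_i)$ the \emph{data} of $f$. If $f^*=f$, then $T_f$ is self-adjoint, and \eqref{eq-Reproduce} and \eqref{eq-Eigen} give
\begin{equation}\label{eq-Dual}
(T_fg)(z)=f(z)g(z)-\frac1z\sum_iv_i^*(z)\inner{g,x_i},\qquad g\in H^2,
\end{equation}
as an identity between meromorphic functions on $\D$.

\subsection*{Complex symmetric operators}
A \emph{conjugation} is a conjugate-linear isometric involution $C$ of a Hilbert space. An operator $T$ is \emph{$C$-symmetric} if $CTC=T^*$, and it is \emph{complex symmetric} if this holds for some $C$ \cite{GP}. Every normal operator is complex symmetric.

On $H^2$ we have the conjugation $Jg=g^\#$, where $g^\#(z)=\overline{g(\overline z)}$. The \emph{transpose} of $T$ is $T^t=JT^*J$. Comparing matrices in the basis $\{z^n\}$ shows that
\begin{equation}\label{eq-Transpose}
T_\phi^t=T_{\check\phi},\qquad\text{where }\check\phi(z)=\phi(1/z).
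\end{equation}
If $T$ is $C$-symmetric, then $T=(CJ)T^t(CJ)^*$, and so $T\cong T^t$. The converse fails for general operators, even for matrices \cite{GT}.

\section{When are $T_\phi$ and $T_\psi$ unitarily equivalent?}\label{SectionMain}

By Theorem \ref{Inflation}, a Toeplitz operator with symbol $F\circ u$ is a direct sum of $\deg u$ copies of $T_F$. Our main theorem says that for primitive $F$ this decomposition cannot be refined, and that the summand determines $F$ up to an automorphism of the disk.

\begin{Theorem}\label{Main}
Let $F_1,F_2$ be primitive rational symbols, and suppose that $T_{F_1}$ is not normal. Then $T_{F_1}$ is irreducible, and for all inner functions $u_1,u_2$,
\begin{equation}\label{eq-Main}
T_{F_1\circ u_1}\cong T_{F_2\circ u_2}
\quad\Leftrightarrow\quad
F_2\in F_1\circ\Aut(\D)\ \text{ and }\ \deg u_1=\deg u_2.
\end{equation}
\end{Theorem}

The proof is given in Section \ref{SectionProof}. We first record three consequences.

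\begin{Corollary}\label{C-Rational}
Let $\phi,\psi$ be rational symbols with $T_\phi$ not normal. Then $T_\phi\cong T_\psi$ if and only if
\[
\phi=F\circ B_1\quad\text{and}\quad\psi=F\circ B_2
\]
for a rational symbol $F$ and finite Blaschke products $B_1,B_2$ of equal degree.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{Inflation}. For necessity, write $\phi=F_1\circ B_1$ and $\psi=F_2\circ B$ with $F_1,F_2$ primitive. Theorem \ref{Main} gives $F_2=F_1\circ\gamma$ and $\deg B=\deg B_1$. Take $F=F_1$ and $B_2=\gamma\circ B$.
\end{proof}

The question of when a Toeplitz operator is reducible goes back to Nordgren \cite{Nordgren}, who studied analytic symbols.

\begin{Corollary}\label{C-Reducing}
Let $F$ be a primitive rational symbol with $T_F$ not normal, and let $u$ be inner. The operators that commute with both $T_{F\circ u}$ and $T_{F\circ u}^*$ are the operators $V_u(I\otimes W)V_u^*$ with $W$ bounded on $\K_u$. The reducing subspaces of $T_{F\circ u}$ are the spaces $\bigoplus_{n\geq0}u^n\M$ with $\M$ a closed subspace of $\K_u$.
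\end{Corollary}

\begin{proof}
Write an operator on $H^2\otimes\K_u$ as a matrix with entries acting on $H^2$. It commutes with $T_F\otimes I$ and its adjoint exactly when every entry commutes with $T_F$ and $T_F^*$. Since $T_F$ is irreducible, this means that the entries are scalars.
\end{proof}

For banded Toeplitz matrices the statements are especially simple.

\begin{Corollary}\label{C-Trig}
Let $\phi=\sum c_nz^n$ and $\psi$ be trigonometric polynomials with $T_\phi$ not normal.
\begin{enumerate}
\item[(i)] $T_\phi$ is irreducible if and only if $\gcd\{n:c_n\neq0\}=1$.
\item[(ii)] $T_\phi\cong T_\psi$ if and only if $\psi(z)=\phi(\omega z)$ for some $\omega\in\dD$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $d$ be the greatest common divisor in (i), and write $\phi(z)=F(z^d)$. We claim that $F$ is primitive. Suppose that $F=G\circ B$ with $\deg B=k$, so that also $F^*=G^*\circ B$. The origin is the only point of $\D$ at which $F$ or $F^*$ has a pole, and at least one of them does have a pole there. Hence $B^{-1}(B(0))=\{0\}$. It follows that $B$, and therefore $F$, is a function of $z^k$. By the choice of $d$ we get $k=1$. Now (i) follows from Corollary \ref{C-Reducing}.

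If $T_\phi\cong T_\psi$, then Theorem \ref{Main} and the claim, applied to both symbols, give $\psi(z)=F_2(z^d)$ for a trigonometric polynomial $F_2=F\circ\gamma$ with $\gamma\in\Aut(\D)$. Comparing poles in $\D$ shows that $\gamma(0)=0$. Thus $\gamma(z)=\omega^dz$ for some $\omega\in\dD$, and $\psi(z)=\phi(\omega z)$. The converse is Theorem \ref{Inflation}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SectionProof}

The two implications in \eqref{eq-Main} are treated separately. Irreducibility is obtained on the way to the second one.

\subsection*{Proof of the implication $(\Leftarrow)$ in \eqref{eq-Main}}
If $F_2=F_1\circ\gamma$ and $\deg u_1=\deg u_2$, then $F_2\circ u_2=F_1\circ(\gamma\circ u_2)$, and the inner function $\gamma\circ u_2$ has the same degree as $u_1$. Now apply Theorem \ref{Inflation}.

\subsection*{Two counting lemmas}
In this subsection $\phi$ is a rational symbol with real and imaginary parts $a,b$, and $T_\phi$ is not normal. For $w\in\Chat$ let $\nu(w)$ be the larger of the pole orders of $a$ and $b$ at $w$, and put
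\[
N=\sum_{w\in\D}\nu(w).
\]

\begin{Lemma}\label{L-Fibers}
There is a finite set $\Sigma\subset\C^2$ with the following property. If $(c_1,c_2)\in\C^2\setminus\Sigma$, then the system $a(y)=c_1$, $b(y)=c_2$ has at most $N$ solutions in $\Chat$. Each solution is finite and is a simple zero of $a-c_1$.
\end{Lemma}

\begin{proof}
Since $a^*=a$ and $b^*=b$, the sum of $\nu$ over $\Chat$ is $2N$. By L\"uroth's theorem, the field $\C(a,b)$ is generated by one rational function $R$. Write $a=\alpha\circ R$ and $b=\beta\circ R$. If $d$ is the number of poles of the pair $\alpha,\beta$, counted in the same way, then
\[
2N=d\deg R.
\]
The rational functions whose only possible pole is a simple one at a given point form a two-dimensional space. As $1,\alpha,\beta$ are linearly independent by Proposition \ref{Classical}, we must have $d\geq2$. Therefore $\deg R\leq N$.

Write $R=p(a,b)/q(a,b)$, where $p,q$ are polynomials and $q(a,b)\not\equiv0$. Let $\Sigma$ consist of the finite values of $(a,b)$ at $\infty$, at the zeros of $q(a,b)$, and at the zeros of the derivative $a'$. If $c=(c_1,c_2)\notin\Sigma$, then every solution $y$ is finite and satisfies $a'(y)\neq0$ and $R(y)=p(c)/q(c)$. The last equation has at most $\deg R$ solutions.
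\end{proof}

\begin{Lemma}\label{L-Zero}
Let $(c_1,c_2)\notin\Sigma$. Let $A_a$ be a linear combination of the functions $v_i$ in the data of $a$, and let $A_b$ be a linear combination of those in the data of $b$. If
\[
(b-c_2)A_a=(a-c_1)A_b,
\]
then $A_a=A_b=0$.
\end{Lemma}

\begin{proof}
We count the zeros and poles of the rational function
\[
h=\frac{A_a}{a-c_1}=\frac{A_b}{b-c_2}.
\]
At each point we may use whichever quotient is more convenient. The behavior of the numerators is given by Lemma \ref{L-Eigen}.
\begin{enumerate}
\item[(a)] Let $w\in\D$ and $\nu(w)>0$. Both numerators are holomorphic at $w$, and one denominator has a pole of order $\nu(w)$. So $h$ vanishes at $w$ to order at least $\nu(w)$.
\item[(b)] Let $w\in\E\cup\{\infty\}$ and $\nu(w)>0$. Using a quotient whose denominator has a pole at $w$, we see that $yh(y)$ is holomorphic at $w$.
\item[(c)] Let $\nu(w)=0$. Both numerators are holomorphic at $w$, and they vanish there if $w=\infty$. So $h$ has a pole at $w$ only if $a(w)=c_1$ and $b(w)=c_2$. By Lemma \ref{L-Fibers} there are at most $N$ such points, the poles are simple, and $\infty$ is not among them.
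\end{enumerate}
In both (b) and (c) we find that $h(\infty)=0$. Together with (a), this gives $h$ at least $N+1$ zeros and at most $N$ poles. Hence $h\equiv0$.
\end{proof}

\subsection*{The kernel of an intertwining operator}
Now let $\phi_1,\phi_2$ be rational symbols with real and imaginary parts $a_1,b_1$ and $a_2,b_2$. We assume that neither $T_{\phi_1}$ nor $T_{\phi_2}$ is normal. A bounded operator $X$ on $H^2$ is a \emph{$*$-intertwiner} from $T_{\phi_1}$ to $T_{\phi_2}$ if
\[
XT_{a_1}=T_{a_2}X\quad\text{and}\quad XT_{b_1}=T_{b_2}X.
\]
Its adjoint is then a $*$-intertwiner from $T_{\phi_2}$ to $T_{\phi_1}$. A unitary $X$ with $XT_{\phi_1}=T_{\phi_2}X$ is automatically a $*$-intertwiner.

\begin{Lemma}\label{L-FiniteRank}
A $*$-intertwiner of finite rank is zero.
\end{Lemma}

\begin{proof}
The range of $X^*X$ is a finite-dimensional invariant subspace for $T_{a_1}$, and $T_{a_1}$ has no eigenvalues.
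\end{proof}

We study a $*$-intertwiner $X$ through its action on kernel functions. Put
\[
\X(z,y)=(Xe_y)(z),\qquad (z,y)\in\D\times\E.
\]
This function is holomorphic. Let $(f_1,f_2)$ be either $(a_1,a_2)$ or $(b_1,b_2)$, and let $(x_i,v_i)$ and $(\widetilde x_j,\widetilde v_j)$ be the data of $f_1$ and $f_2$. Apply $XT_{f_1}=T_{f_2}X$ to $e_y$ and evaluate at $z$. By \eqref{eq-Reproduce}, \eqref{eq-Eigen}, and \eqref{eq-Dual},
\begin{equation}\label{eq-Kernel}
\big(f_2(z)-f_1(y)\big)\X(z,y)
=\frac1{zy}\sum_j\widetilde v_j^{\,*}(z)\,(X^*\widetilde x_j)^*(y)-\sum_i(Xx_i)(z)\,v_i(y).
\end{equation}

Call a function of $(z,y)$ \emph{degenerate} if it is a finite sum of products $r(z)s(y)$ of rational functions of one variable. Equivalently, it is rational and its denominator has the form $p(z)q(y)$. The following proposition is the heart of the proof.

\begin{Proposition}\label{P-Rational}
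If $X$ is a $*$-intertwiner, then the functions
\[
\big(a_2(z)-a_1(y)\big)\X(z,y)\quad\text{and}\quad\big(b_2(z)-b_1(y)\big)\X(z,y)
\]
are degenerate. In particular, $\X$ is a rational function of $(z,y)$.
\end{Proposition}

\begin{proof}
By \eqref{eq-Kernel}, it suffices to prove that the functions $Xx_i$ and $X^*\widetilde x_j$ are rational. We treat the former. The latter are handled by applying the same argument to $X^*$.

The meromorphic functions on $\D$ form a vector space over the field $\C(z)$. Let $\ell$ be any $\C(z)$-linear map from this space to $\C(z)$ with $\ell(1)=0$. A meromorphic function that is annihilated by every such $\ell$ is rational. So we must show that $\ell(Xx_i)=0$.

Fix $y\in\E$, not a pole of $a_1$ or $b_1$, and apply $\ell$ to \eqref{eq-Kernel} in the variable $z$. The first sum is a rational function of $z$, so it is annihilated. For $f=a$ and for $f=b$ we obtain
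\begin{equation}\label{eq-Ell}
\big(f_1(y)-f_2(z)\big)\,\ell(Xe_y)(z)=A_f(z,y),
\end{equation}
where
\[
A_f(z,y)=\sum_i\ell(Xx_i)(z)\,v_i(y)
\]
is formed from the data of $f_1$. Eliminating $\ell(Xe_y)$ from the two equations \eqref{eq-Ell} yields
\begin{equation}\label{eq-Eliminate}
\big(b_1(y)-b_2(z)\big)A_a(z,y)=\big(a_1(y)-a_2(z)\big)A_b(z,y).
\end{equation}
Both sides are rational in $(z,y)$, and they agree for all $y$ in an open set. Hence \eqref{eq-Eliminate} holds identically.

Let $\Sigma$ be the finite set attached to $\phi_1$ by Lemma \ref{L-Fibers}. For all but finitely many $z$, the numbers $\ell(Xx_i)(z)$ are finite and $(a_2(z),b_2(z))\in\C^2\setminus\Sigma$, because $a_2$ is not constant. For such $z$, Lemma \ref{L-Zero} and \eqref{eq-Eliminate} give $A_a(z,\cdot)=A_b(z,\cdot)=0$. The $v_i$ in each set of data are linearly independent, so $\ell(Xx_i)(z)=0$. Thus every rational function $\ell(Xx_i)$ vanishes identically.
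\end{proof}

\subsection*{From poles to disk automorphisms}
The poles of $\X$ lie on an algebraic curve, which relates points $z$ to points $y$. Our next task is to identify this relation. We begin with a standard fact from Ritt's theory for the disk (see \cite{NW}), whose short proof we include.

\begin{Lemma}\label{L-Ritt}
If $Q,R$ are rational and $Q\circ R$ is a finite Blaschke product, then $\mu\circ R$ is a finite Blaschke product for some M\"obius transformation $\mu$.
\end{Lemma}

\begin{proof}
Let $U=Q^{-1}(\D)$. Then $R^{-1}(U)=\D$, so $U=R(\D)$ and $\Chat\setminus U=R(\Chat\setminus\D)$. Both sets are connected, and the second has interior points. Hence there is a conformal map $\rho$ of $U$ onto $\D$. The map $B=\rho\circ R$ is a proper self-map of $\D$ of degree $\deg R$, so it is a finite Blaschke product of that degree. The average of $B$ over the fiber $R^{-1}(w)$ is a rational function $\mu(w)$, and it equals $\rho(w)$ for $w\in U$. Thus $B=\mu\circ R$, and comparing degrees gives $\deg\mu=1$.
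\end{proof}

\begin{Lemma}\label{L-Curve}
Let $q(z,y)$ be an irreducible polynomial that involves both variables, and let $Z$ be its zero set. Suppose that $Z$ does not meet $\D\times\E$, and that $a_2(z)=a_1(y)$ and $b_2(z)=b_1(y)$ on $Z$. Then there are a rational function $F$ and finite Blaschke products $B_1,B_2$ such that
\[
\phi_1=F\circ B_1,\qquad\phi_2=F\circ B_2,\qquad B_2(z)=B_1(y)\ \text{ on }Z.
\]
\end{Lemma}

\begin{proof}
Regard $z$ and $y$ as nonconstant elements of the function field $L$ of $Z$, and let
\[
K=\C(z)\cap\C(y)\subset L.
\]
This field contains the nonconstant element $g=a_2(z)=a_1(y)$, so $L$ is a finite extension of $K$. It also contains $\phi_2(z)=\phi_1(y)$. Choose a finite Galois extension of $K$ containing $L$, with Galois group $G$, and let $S$ be the compact Riemann surface of that extension. Then $z,y,g$ are nonconstant meromorphic functions on $S$, and $G$ acts on $S$ by conformal automorphisms.

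We first show that the open subsets
\[
O_z=\{|z|<1\}\quad\text{and}\quad O_y=\{|y|<1\}
\]
of $S$ coincide. The hypothesis on $Z$ gives $|y|\leq1$ on $O_z$. Since $y$ is an open map, $O_z\subset O_y$. Let $m$ be the pull-back of spherical area under $g$. This is a finite measure on $S$ that charges every nonempty open set. Because $a_1(w^*)=\overline{a_1(w)}$, the pull-back of spherical area under $a_1$ gives $\D$ exactly half of its total mass. As $g=a_1\circ y$, it follows that $m(O_y)=\frac12m(S)$. In the same way $m(O_z)=\frac12m(S)$. Therefore the open set $O_y\cap\{|z|>1\}$ has measure zero and is empty. Since $z$ is an open map, $O_y\subset O_z$.

Write $O$ for the common set. Again by openness, $\partial O=\{|z|=1\}=\{|y|=1\}$. By the definition of $K$ and the Galois correspondence, $G$ is generated by the subgroup that fixes $z$ and the subgroup that fixes $y$. Each of them preserves $O$, so $G$ preserves $O$ and $\partial O$. Consequently
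\[
t=\prod_{\sigma\in G}z\circ\sigma
\]
is an element of $K$ with $|t|<1$ on $O$ and $|t|=1$ on $\partial O$. This says that $t$ is a finite Blaschke product in the variable $z$.

By L\"uroth's theorem, $K$ is generated by one rational function of $z$. Since $t\in K$, Lemma \ref{L-Ritt} allows us to take the generator to be $B_2(z)$, where $B_2$ is a finite Blaschke product. As $K\subset\C(y)$, we have $B_2(z)=B_1(y)$ for a rational function $B_1$. This element has modulus less than $1$ on $O$ and modulus $1$ on $\partial O$, so $B_1$ is also a finite Blaschke product. Finally, $\phi_2(z)=\phi_1(y)$ belongs to $K$, and hence it equals $F(B_2(z))=F(B_1(y))$ for a rational function $F$.
\end{proof}

\begin{Proposition}\label{P-Graph}
Suppose that $\phi_1$ and $\phi_2$ are primitive and that $X\neq0$ is a $*$-intertwiner. Then the denominator of $\X$, in lowest terms, has an irreducible factor that involves both variables. Every such factor defines the graph $y=\gamma(z)$ of some $\gamma\in\Aut(\D)$ with $\phi_2=\phi_1\circ\gamma$.
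\end{Proposition}

\begin{proof}
If there were no such factor, $\X$ would be degenerate. Then all but finitely many $Xe_y$ would lie in one finite-dimensional space, and $X$ would have finite rank. This contradicts Lemma \ref{L-FiniteRank}.

Let $q$ be such a factor, with zero set $Z$. By Proposition \ref{P-Rational}, $q$ divides the numerators of $a_2(z)-a_1(y)$ and $b_2(z)-b_1(y)$. Moreover, $Z$ does not meet $\D\times\E$. Otherwise, since $\X$ is holomorphic there, the numerator of $\X$ would vanish at infinitely many points of $Z$ and would be divisible by $q$. So Lemma \ref{L-Curve} applies. By primitivity $B_1$ and $B_2$ have degree one, and we take $\gamma=B_1^{-1}\circ B_2$.
\end{proof}

\begin{Lemma}\label{L-NoSymmetry}
If $F$ is primitive and $F\circ\gamma=F$ for some $\gamma\in\Aut(\D)$, then $\gamma$ is the identity.
\end{Lemma}

\begin{proof}
The automorphisms with this property form a group $\Gamma$ of order at most $\deg F$. The product $B=\prod_{\gamma\in\Gamma}\gamma$ of its elements, regarded as functions, is a $\Gamma$-invariant Blaschke product of degree $|\Gamma|$. Both $\C(B)$ and the fixed field of $\Gamma$ have index $|\Gamma|$ in $\C(z)$, so they are equal. Hence $F\in\C(B)$, and primitivity gives $|\Gamma|=1$.
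\end{proof}

\begin{Proposition}\label{P-Irreducible}
If $F$ is primitive and $T_F$ is not normal, then $T_F$ is irreducible.
\end{Proposition}

\begin{proof}
Let $X$ be an orthogonal projection that commutes with $T_F$. It is a $*$-intertwiner from $T_F$ to itself. By Proposition \ref{P-Graph} and Lemma \ref{L-NoSymmetry}, the only possible irreducible factor of the denominator of $\X$ that involves both variables is $y-z$. If $a$ is the real part of $F$, then $a(z)-a(y)$ vanishes only to first order along the diagonal. So Proposition \ref{P-Rational} shows that
\[
\X(z,y)=\frac{r(z,y)}{p(z)q(y)(y-z)}
\]
for polynomials $p,q,r$. Put $c(y)=r(y,y)/(p(y)q(y))$. Then $\X(z,y)-c(y)/(y-z)$ is degenerate. Hence there is a finite-dimensional subspace $\M\subset H^2$ such that
\begin{equation}\label{eq-KernelToKernel}
Xe_y-c(y)e_y\in\M
\end{equation}
for all but finitely many $y\in\E$.

Apply $X$ to \eqref{eq-KernelToKernel} and use $X^2=X$. This gives
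\[
c(y)\big(1-c(y)\big)e_y\in\M+X\M.
\]
A finite-dimensional space contains only finitely many of the $e_y$. Thus $c\equiv0$ or $c\equiv1$. By \eqref{eq-KernelToKernel}, either $X$ or $I-X$ has finite rank, and so it is zero by Lemma \ref{L-FiniteRank}.
\end{proof}

\subsection*{Proof of the implication $(\Rightarrow)$ in \eqref{eq-Main}}
Suppose that $T_{F_1\circ u_1}\cong T_{F_2\circ u_2}$. By Theorem \ref{Inflation} there is a unitary operator
\[
U:H^2\otimes\K_{u_1}\to H^2\otimes\K_{u_2}\quad\text{with}\quad U(T_{F_1}\otimes I)=(T_{F_2}\otimes I)U.
\]
In particular, $T_{F_2}$ is not normal. Relative to orthonormal bases of the two model spaces, $U$ is a matrix whose entries are $*$-intertwiners from $T_{F_1}$ to $T_{F_2}$. Some entry is nonzero, so Proposition \ref{P-Graph} gives $F_2=F_1\circ\gamma$ with $\gamma\in\Aut(\D)$.

Since $T_{F_2}\cong T_{F_1}$, we may now replace $T_{F_2}$ by $T_{F_1}$ in the relation above. By Proposition \ref{P-Irreducible}, the entries of $U$ are then scalars. Hence $U=I\otimes W$ for a unitary operator $W:\K_{u_1}\to\K_{u_2}$, and $\deg u_1=\deg u_2$. Theorem \ref{Main} is proved.
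\qed

\section{Complex symmetric Toeplitz operators}\label{SectionCS}

Guo and Zhu \cite{GZ} asked which Toeplitz operators on $H^2$ are complex symmetric. Ko and Lee \cite{KL} determined when $T_\phi$ is symmetric with respect to the particular conjugations $g\mapsto\overline{g(\omega\overline z)}$, $\omega\in\dD$. Noor \cite{Noor} showed that a continuous symbol of a complex symmetric Toeplitz operator has winding number zero about every point off its range. Bhuia, Pradhan, and Sarkar \cite{BPS} gave a general criterion in terms of an auxiliary unilateral shift, which leaves open the question of when such a shift exists.

The closest earlier results are those of Bu, Chen, and Zhu \cite{BCZ} (see also \cite{CLZ}). For certain families of trigonometric polynomials they found necessary and sufficient conditions on the coefficients. They also observed that in these families complex symmetry is the same as unitary equivalence to the transpose. The next theorem covers all rational symbols, with no restriction on the conjugation.

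\begin{Theorem}\label{CS}
Let $\phi$ be a rational symbol or, more generally, the composition of a rational symbol with an inner function. The following are equivalent.
\begin{enumerate}
\item[(i)] $T_\phi$ is complex symmetric.
\item[(ii)] $T_\phi\cong T_\phi^t$.
\item[(iii)] Either the values of $\phi$ on $\dD$ lie in a straight line, or
\[
\phi=Q(\Re v)\quad\text{on }\dD,
\]
where $v$ is inner and $Q$ is a rational function with no poles in $[-1,1]$.
\end{enumerate}
If $\phi$ is rational, then $v$ can be taken to be a finite Blaschke product.
\end{Theorem}

\begin{proof}
We saw in Section \ref{SectionPrelim} that (i) implies (ii).

Suppose that (iii) holds. In the first case $T_\phi$ is normal, hence complex symmetric. In the second case $\phi=G\circ v$, where $G(z)=Q(\frac12(z+1/z))$. Since $\check G=G$, the operator $T_G$ is $J$-symmetric by \eqref{eq-Transpose}. Therefore $T_\phi\cong T_G\otimes I$ is complex symmetric.

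Now suppose that (ii) holds and that $T_\phi$ is not normal. Write $\phi=F\circ u$ with $F$ primitive and $u$ inner, taking $u$ to be a finite Blaschke product if $\phi$ is rational. On $\dD$ we have $u(1/z)=1/u^\#(z)$, and so
\[
\check\phi=\check F\circ u^\#.
\]
The same identity shows that $\check F$ is primitive, because $\check F=G\circ B$ would give $F=\check G\circ B^\#$. By \eqref{eq-Transpose} and Theorem \ref{Main}, $\check F=F\circ\gamma$ for some $\gamma\in\Aut(\D)$.

The map $\sigma(z)=\gamma(\overline z)$ is an anticonformal automorphism of $\D$, and $F\circ\sigma=F$ on $\dD$. Then $\sigma\circ\sigma\in\Aut(\D)$ leaves $F$ invariant, so it is the identity by Lemma \ref{L-NoSymmetry}. Being an isometric involution for the hyperbolic metric, $\sigma$ fixes the hyperbolic midpoint of $0$ and $\sigma(0)$. Moving this point to the origin and then rotating, we find $\tau\in\Aut(\D)$ with $(\tau\circ\sigma\circ\tau^{-1})(z)=\overline z$.

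The rational symbol $G=F\circ\tau^{-1}$ now satisfies $G(1/z)=G(z)$. Hence $G(z)=Q(\frac12(z+1/z))$ for a rational function $Q$, which has no poles in $[-1,1]$. With $v=\tau\circ u$ we obtain $\phi=G\circ v=Q(\Re v)$.
\end{proof}

The proof shows that a non-normal complex symmetric $T_\phi$ in this class has $\phi=G\circ v$, where $G=\check G$ is primitive and $v$ is inner. The conjugations that implement the symmetry all come from the model space $\K_v$.

\begin{Corollary}\label{C-Conjugations}
With $\phi=G\circ v$ as above, $T_\phi$ is $C$-symmetric if and only if there is a conjugation $C_0$ on $\K_v$ such that
\[
C\Big(\sum_{n\geq0}v^nh_n\Big)=\sum_{n\geq0}v^nC_0h_n,\qquad h_n\in\K_v.
\]
\end{Corollary}

\begin{proof}
Use $V_v$ to identify $T_\phi$ with $T_G\otimes I$. The conjugations in the statement become $J\otimes C_0$, and $T_G\otimes I$ is symmetric with respect to each of them. Conversely, suppose that $T_G\otimes I$ is $C$-symmetric, and fix a conjugation $C_1$ on $\K_v$. Then $C(J\otimes C_1)$ is a unitary operator that commutes with $T_G\otimes I$. By Corollary \ref{C-Reducing} it equals $I\otimes W$ with $W$ unitary. So $C=J\otimes WC_1$, and $C^2=I$ forces $C_0=WC_1$ to be a conjugation.
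\end{proof}

For trigonometric polynomials, the normal operators and the examples of Ko and Lee turn out to be the only ones.

\begin{Corollary}\label{C-TrigCS}
Let $\phi=\sum c_nz^n$ be a trigonometric polynomial. Then $T_\phi$ is complex symmetric if and only if there is an $\omega\in\dD$ such that either
\[
c_{-n}=\omega\,\overline{c_n}\ \text{ for all }n\geq1,\qquad\text{or}\qquad c_{-n}=\omega^nc_n\ \text{ for all }n\geq1.
\]
\end{Corollary}

\begin{proof}
The first condition says that $\phi-c_0$ is a constant multiple of a real function, that is, $T_\phi$ is normal. The second says that $\check\phi(z)=\phi(\omega z)$. If $T_\phi$ is not normal, this holds for some $\omega$ exactly when $T_\phi\cong T_\phi^t$, by Corollary \ref{C-Trig}. Now apply Theorem \ref{CS}.
\end{proof}

For example, let $f(e^{it})=\cos t+\sin2t$ and $\phi=f+if^2$. The curve $\phi(\dD)$ is an arc of a parabola, so it winds around no point. Nevertheless, $T_\phi$ is not complex symmetric. It is not normal, and $\check\phi(z)=\phi(\omega z)$ would give $\check f(z)=f(\omega z)$, which requires both $\omega=1$ and $\omega^2=-1$.

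\section{Symbols that are not rational}\label{SectionBeyond}

The statements of Corollary \ref{C-Rational} and Theorem \ref{CS} make sense for all bounded symbols if one allows bounded measurable $F$ and $Q$ and arbitrary inner functions. In this generality both are false. The examples rely on the following observation.

\begin{Lemma}\label{L-Analytic}
Let $F\in L^\infty$ be nonconstant and let $u$ be inner. If $F\circ u$ agrees almost everywhere near $\zeta\in\dD$ with a continuous function $\phi$, then $u$ is analytic at $\zeta$.
\end{Lemma}

\begin{proof}
Choose a point other than $\phi(\zeta)$ in the essential range of $F$, and let $A\subset\dD$ be the preimage under $F$ of a small disk about it. Then $A$ has positive measure, while $\chi_A\circ u=0$ almost everywhere near $\zeta$. The Poisson integral $h$ of $\chi_A$ is positive on $\D$. The function $h\circ u$ is the Poisson integral of $\chi_A\circ u$, so it tends to $0$ at $\zeta$. Hence $|u(z)|\to1$ as $z\to\zeta$, and $u$ extends analytically across $\zeta$.
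\end{proof}

The first example is an operator discovered by Cowen and Long \cite{CL} in connection with subnormality. Fix $0<\alpha<1$, and let $\psi$ map $\D$ conformally onto the interior of the ellipse with vertices $\pm(1-\alpha)$ and $\pm i(1+\alpha)$. Then
\[
\phi=\frac{\psi+\alpha\overline\psi}{1-\alpha^2}
\]
is a real-analytic homeomorphism of $\dD$. They proved that $T_\phi$ is a unilateral weighted shift with weights $(1-\alpha^{2n+2})^{1/2}$, $n\geq0$. In particular, $T_\phi\cong T_{\omega\phi}$ for all $\omega\in\dD$.

\begin{Proposition}\label{P-CL}
For some $\omega\in\dD$, the symbols $\phi$ and $\omega\phi$ cannot be written as $F\circ u_1$ and $F\circ u_2$ with $F\in L^\infty$ and $u_1,u_2$ inner.
\end{Proposition}

\begin{proof}
Suppose that such a representation exists for every $\omega$. By Lemma \ref{L-Analytic}, $u_1$ and $u_2$ are finite Blaschke products. They have degree one because $\phi$ is injective. So all of the maps $\phi^{-1}\circ(\omega\phi)$ extend to automorphisms of $\D$. They form a compact group, which has a common fixed point in $\D$. Hence $\phi\circ\tau$ conjugates rotations to rotations for some $\tau\in\Aut(\D)$, and so $(\phi\circ\tau)(z)=cz^{\pm1}$ with $|c|=1$. By Theorem \ref{Inflation}, either $T_\phi$ or $T_\phi^*$ is then an isometry. This is false for the weighted shift above.
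\end{proof}

The second example replaces the reflection in the proof of Theorem \ref{CS} by a glide reflection. The use of a discrete group of symmetries of the symbol is suggested by Abrahamse's work on automorphic symbols \cite{Abrahamse}. We pass to the upper half-plane by the Cayley transform.

\begin{Proposition}\label{P-Glide}
Let $\phi(x)=\operatorname{sgn}(x)|x|^{i}$ for $x\in\R$. The Toeplitz operator $T_\phi$ on the Hardy space of the upper half-plane is complex symmetric and is not normal. However, $\phi$ is not of the form $Q(\Re v)$ with $Q$ bounded and measurable and $v$ inner.
\end{Proposition}

\begin{proof}
The range of $\phi$ is a circle, so $T_\phi$ is not normal. Let $\lambda=e^\pi$. Then $\phi(-\lambda x)=\phi(x)$. The formula
\[
(\Lambda g)(x)=\sqrt\lambda\,\overline{g(-\lambda x)}
\]
defines an antiunitary operator on $L^2(\R)$ that maps the Hardy space onto itself. On that space $\Lambda T_\phi=T_\phi^*\Lambda$ and $\Lambda T_\phi^*=T_\phi\Lambda$. Hence the unitary operator $W=\Lambda^2$ commutes with $T_\phi$. Since $(Wg)(x)=\lambda g(\lambda^2x)$, it has no eigenvalues.

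Let $s(\zeta)$ be the principal square root of $\overline\zeta$ on $\dD\setminus\{-1\}$. This function is a bounded pointwise limit of trigonometric polynomials with real coefficients. Therefore the unitary operator $s(W)$ commutes with $\Lambda$ as well as with $T_\phi$. It follows that $C=\Lambda s(W)$ satisfies $C^2=WW^{-1}=I$ and $CT_\phi=T_\phi^*C$. So $T_\phi$ is complex symmetric.

Suppose that $\phi=G\circ v$, where $v$ is inner and $G(\overline\zeta)=G(\zeta)$ on $\dD$. By Lemma \ref{L-Analytic}, $v$ is analytic on $\R\setminus\{0\}$, and its argument is strictly increasing on each half-line. The argument of $\phi$ increases on $(0,\infty)$ and decreases on $(-\infty,0)$. So the images of the two half-lines under $v$ are disjoint. They are open arcs whose union has full measure, so they are complementary. Thus $v$ has continuous boundary values and degree one.

The symmetry of $G$ now gives a reflection $\sigma$ of the half-plane with $\phi\circ\sigma=\phi$. It must preserve the set $\{0,\infty\}$ of discontinuities of $\phi$. Hence $\sigma(x)=-x$, or $\sigma(x)=c/x$ with $c>0$. But $\phi(-x)=-\phi(x)$ and $\phi(c/x)=c^i\overline{\phi(x)}$, so neither is possible.
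\end{proof}

We end with two questions that our methods leave open. In Theorem \ref{Main} both symbols are assumed to be built from rational functions.

\begin{Question}
Suppose that $\phi$ is rational, $T_\phi$ is not normal, and $T_\psi\cong T_\phi$ for some $\psi\in L^\infty$. Must $\psi$ be rational?
\end{Question}

The construction in Proposition \ref{P-Glide} works for any symbol that is invariant under a glide reflection. This suggests a form for the general answer to the problem of Guo and Zhu.

\begin{Question}
If $\phi\in L^\infty$ and $T_\phi$ is complex symmetric but not normal, must $\phi=F\circ u$, where $u$ is inner and $F\in L^\infty$ is invariant under an anticonformal automorphism of $\D$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Abrahamse} M.~B. Abrahamse, \emph{Analytic Toeplitz operators with automorphic symbol}, Proc. Amer. Math. Soc. \textbf{52} (1975), 297--302.

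\bibitem{BPS} S.~R. Bhuia, D.~Pradhan, and J.~Sarkar, \emph{Characterizations of complex symmetric Toeplitz operators}, arXiv preprint, 2022.

\bibitem{BH} A.~Brown and P.~R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. \textbf{213} (1964), 89--102.

\bibitem{BCZ} Q.~Bu, Y.~Chen, and S.~Zhu, \emph{Complex symmetric Toeplitz operators}, Integral Equations Operator Theory \textbf{93} (2021).

\bibitem{CLZ} Y.~Chen, Y.~J. Lee, and Y.~Zhao, \emph{Complex symmetry of Toeplitz operators}, Banach J. Math. Anal. \textbf{16} (2022).

\bibitem{CGRW} J.~A. Cima, S.~R. Garcia, W.~T. Ross, and W.~R. Wogen, \emph{Truncated Toeplitz operators: spatial isomorphism, unitary equivalence, and similarity}, Indiana Univ. Math. J. \textbf{59} (2010), 595--620.

\bibitem{Cowen} C.~C. Cowen, \emph{On equivalence of Toeplitz operators}, J. Operator Theory \textbf{7} (1982), 167--172.

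\bibitem{CL} C.~C. Cowen and J.~J. Long, \emph{Some subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{351} (1984), 216--220.

\bibitem{GP} S.~R. Garcia and M.~Putinar, \emph{Complex symmetric operators and applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

\bibitem{GT} S.~R. Garcia and J.~E. Tener, \emph{Unitary equivalence of a matrix to its transpose}, J. Operator Theory \textbf{68} (2012), 179--203.

\bibitem{GZ} K.~Guo and S.~Zhu, \emph{A canonical decomposition of complex symmetric operators}, J. Operator Theory \textbf{72} (2014), 529--547.

\bibitem{HW} P.~Hartman and A.~Wintner, \emph{The spectra of Toeplitz's matrices}, Amer. J. Math. \textbf{76} (1954), 867--882.

\bibitem{KL} E.~Ko and J.~E. Lee, \emph{On complex symmetric Toeplitz operators}, J. Math. Anal. Appl. \textbf{434} (2016), 20--34.

\bibitem{NW} T.~W. Ng and M.-X. Wang, \emph{Ritt's theory on the unit disk}, Forum Math. \textbf{25} (2013), 821--851.

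\bibitem{Noor} S.~W. Noor, \emph{Complex symmetry of Toeplitz operators with continuous symbols}, Arch. Math. (Basel) \textbf{109} (2017), 455--460.

\bibitem{Nordgren} E.~A. Nordgren, \emph{Reducing subspaces of analytic Toeplitz operators}, Duke Math. J. \textbf{34} (1967), 175--181.

\bibitem{Rosenblum} M.~Rosenblum, \emph{A concrete spectral theory for self-adjoint Toeplitz operators}, Amer. J. Math. \textbf{87} (1965), 709--718.

\bibitem{Thomson} J.~E. Thomson, \emph{The commutant of a class of analytic Toeplitz operators. II}, Indiana Univ. Math. J. \textbf{25} (1976), 793--800.

\end{thebibliography}

\end{document}
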